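# The exact time scale of the strong Gaussian approximation of metastable density-dependent Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prodhomme proved that a density-dependent Markov chain with scale parameter $K$, started in the basin of a stable equilibrium, can be coupled with its Gaussian approximation so that the two stay within distance $\varepsilon$ for a time $\exp(VK\varepsilon)$, for some $V>0$. We determine the optimal exponent $V_*$ by a variational formula, for $(\log K)^{101}/K\le\varepsilon\ll1$. A new coupling attains every $V<V_*$, and no coupling attains any $V>V_*$. We also show that the order $K\varepsilon$ in the exponent is optimal on the whole range of Prodhomme's theorem.

## 1. Introduction

### 1.1 Setting and previous results

Let $E\subset\mathbb Z^d\setminus\{0\}$ be finite. The chain $X^K_x$ starts at $\lfloor Kx\rfloor/K$ and jumps from $y$ to $y+e/K$ at rate $K\beta_e(y)$, for $e\in E$. Put $F=\sum_e\beta_e e$, and let $\dot\varphi_x=F(\varphi_x)$, $\varphi_x(0)=x$. The Gaussian approximation is $Z^K_x=\varphi_x+U_x/\sqrt K$, where
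$$dU_x=F'(\varphi_x)U_x\,dt+\sum_e e\sqrt{\beta_e(\varphi_x)}\,dB_e,\qquad U_x(0)=0,$$
and the $B_e$ are independent standard Brownian motions. For a coupling of the two processes, write
$$\Delta(T)=\sup_{t\le T}|X^K_x(t)-Z^K_x(t)|.$$

The following hypothesis is that of [P].

**(A)** The chain does not explode. On some open set, $\nabla\beta_e$ and $\sqrt{\beta_e}$ are locally Lipschitz. This set contains a zero $x_*$ of $F$, and all eigenvalues of $A=F'(x_*)$ have negative real part.

Fix a compact subset $\mathcal D$ of the basin of attraction of $x_*$.

For fixed $T$, Kurtz [K] obtained $\Delta(T)=O(\log K/K)$ from the Komlós–Major–Tusnády theorem [KMT]. Variants for diffusion approximations with boundaries appear in [BS, CW]. To my knowledge the best long-time result is the following, which is the one used in recent work such as [MT].

**Theorem P** (Prodhomme [P, Theorem 1.1]). *Under (A) there are $C,V,\alpha>0$ with the following property. If $\alpha\log K/K\le\varepsilon(K)\to0$, then for large $K$ and all $x\in\mathcal D$ there is a coupling with $\mathbf P(\Delta(T)>\varepsilon)\le C(T+1)e^{-VK\varepsilon}$ for all $T\geq0$.*

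We also use three facts from [P, §3], all uniform on $\mathcal D$:

- $|\varphi_x(t)-x_*|\le Ce^{-ct}$.
- $U_x(t)$ has bounded covariance.
- $\mathbf P(\sup_{t\le T}|X^K_x-\varphi_x|>\eta)\le C(T+1)e^{-cK\eta^2}$ whenever $K^{-1/2}\ll\eta\ll1$.

### 1.2 New results

We add one hypothesis. It holds in the logistic and SIRS examples of [P], and for mass-action rates at a positive equilibrium.

**(B)** Each $\beta_e$ is $C^2$ near $x_*$, and $b_e:=\beta_e(x_*)>0$.

Since $A$ is invertible, $E$ spans $\mathbb R^d$. Hence $S=\sum_eb_e\,ee^T$ is positive definite. From now on, $\nabla\beta_e$ and $F''$ are evaluated at $x_*$.

For a nonzero compactly supported step function $\theta:\mathbb R\to\mathbb R^d$, with total variation $\operatorname{Var}\theta$, set
$$\sigma_P(\theta)=\inf_{\lambda>0}\frac1\lambda\Big(1+\int\sum_eb_e\big(\exp(\lambda\,\theta\cdot e)-1\big)dt\Big),\qquad \sigma_G(\theta)=\Big(2\int\theta^TS\theta\,dt\Big)^{1/2}.$$
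For nonzero $\theta\in C_c^\infty(\mathbb R;\mathbb R^d)$, set $y(t)=\int_{-\infty}^te^{A(t-s)}S\theta(s)\,ds$ and
$$\mathcal C(\theta)=\int\Big(\frac16\sum_eb_e(\theta\cdot e)^3+\frac12\sum_e(\nabla\beta_e\cdot y)(\theta\cdot e)^2+\frac12\,\theta\cdot F''(y,y)\Big)dt.$$
Taking suprema over these two classes respectively, define
$$\kappa_0=\sup_\theta\frac{|\sigma_P(\theta)-\sigma_G(\theta)|}{\operatorname{Var}\theta},\qquad
\kappa_1=\sup_\theta\frac{|\mathcal C(\theta)|}{\frac12\int\theta^TS\theta\,dt\ \int|\dot\theta+A^T\theta|\,dt},\qquad \kappa=\max(\kappa_0,\kappa_1).$$
The constant $\kappa_0$ comes from short bursts of jumps, and $\kappa_1$ from excursions of duration of order one. We check in §2.1 that $0<\kappa_0\le\kappa<\infty$.

**Theorem 1.** *Assume (A) and (B). Let $T=T(K)$ satisfy $(\log K)^{100}\le\log T=o(K)$, and let $\delta>0$. The following hold uniformly in $x\in\mathcal D$.*

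*(a) For large $K$ there is a coupling with $\mathbf P\big(\Delta(T)>(\kappa+\delta)\frac{\log T}K\big)\le1/K$.*

*(b) For every choice of couplings, $\mathbf P\big(\Delta(T)<(\kappa-\delta)\frac{\log T}K\big)\to0$.*

Taking $T=e^{VK\varepsilon}$ gives the sharp form of the time scale in Theorem P.

**Corollary.** *Let $V_*=1/\kappa$ and $(\log K)^{101}/K\le\varepsilon\to0$. If $V<V_*$, some coupling keeps the error at most $\varepsilon$ up to time $e^{VK\varepsilon}$ with probability tending to $1$. If $V>V_*$, this probability tends to $0$ for every coupling.*

The next result needs no lower bound on $\log T$. It shows that the order $K\varepsilon$ is optimal throughout the range of Theorem P.

**Theorem 2.** *Assume (A) and (B). If $T\to\infty$ and $\log T=o(K)$, then for every $\delta>0$ and every choice of couplings, $\mathbf P\big(\Delta(T)<(\kappa_0-\delta)\frac{\log(KT)}K\big)\to0$, uniformly in $x\in\mathcal D$.*

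We do not identify the exact constant when $\log T<(\log K)^{100}$. Also, $V_*$ is the exponent of the time scale; we make no claim about the best tail exponent for bounded $T$.

### 1.3 Examples

Let $d=1$ and $E=\{\pm1\}$, so that $b_1=b_{-1}$. If $\operatorname{Var}\theta=2$, then $|\theta|\le1$ and
$$\tfrac12\lambda^2\theta^2\le\cosh(\lambda\theta)-1\le\theta^2(\cosh\lambda-1),$$
with equality on the right for indicators of intervals. So all such birth-and-death chains have the same constant
$$\kappa_0=\frac12\sup_{s>0}\Big(\inf_{\lambda>0}\frac{1+s(\cosh\lambda-1)}\lambda-\sqrt{2s}\Big)\approx0.0871.$$

For the Ehrenfest urn, $\beta_1=1-x$ and $\beta_{-1}=x$, we have $\mathcal C\equiv0$. Hence $V_*=1/\kappa_0\approx11.48$. The constants displayed in the proof in [P] give $V<10^{-4}$ for this chain.

For the logistic chain, $\beta_1=2x$ and $\beta_{-1}=x(1+x)$, smooth approximations of $\theta=e^t1_{t\le0}$ give $\kappa_1\ge1/3$. So either constant can be the larger one.

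### 1.4 Method

We split off a small part of the noise, called the pilot. Conditionally on the whole path, even a very unlikely one, the pilot reveals the large features of that path with probability $1-O(K^{-10})$. Knowing these features, we rotate the remaining Gaussian noise so as to reduce the coupling error (§§3–4).

The failure probability $K^{-10}$ is far too large for a union bound over an exponentially long time. But it is small conditionally on the path, and this lets us remove it by Gaussian isoperimetry and Strassen's theorem (§5).

The pilot is inspired by sample splitting in the theory of asymptotic equivalence [N]. The time-change coupling is Kurtz's, restarted on unit intervals as in [P]. The proof of Theorem 2 follows the idea of Bártfai [Ba] and Erdős–Rényi [ER].

## 2. Preliminaries

Translate so that $x_*=0$. The constants $C,c>0$ do not depend on $K$. All $O(\cdot)$ and $o(\cdot)$ bounds are deterministic and uniform, and $K$ is large. We write $f(I)$ for the increment of $f$ over an interval $I$, and $\operatorname{osc}f=\sup_{|I|\le1}|f(I)|$.

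### 2.1 Signals

For $u\ge-1$, let $H(u)=(1+u)\log(1+u)-u$ and $\psi(u)=\operatorname{sgn}(u)\sqrt{2H(u)}$. The function $\psi$ is Lipschitz on $[-3/4,\infty)$ and $\frac12$-Hölder on $[-1,0]$.

Let $q$ be the inverse of $\psi$, extended by $-1$ on $(-\infty,-\sqrt2]$, and let $r(z)=q(z)-z$. Then $r(z)=z^2/6+O(|z|^3)$ near $0$. Since $q'(z)=z/\log(1+q(z))$ for $z>-\sqrt2$, we have $|r'(z)|\le C|z|$ on $\mathbb R$. Scalar functions act on $\mathbb R^E$ coordinatewise.

A *signal* is an element of $L^2(\mathbb R_+;\mathbb R^E)$, with inner product $\langle a,a'\rangle=\int\sum_eb_ea_ea'_e$ and norm $\|\cdot\|$. Put
$$\Gamma a=\sum_eb_ea_e\,e,\qquad(\iota\theta)_e=\theta\cdot e,\qquad\Gamma^+=\iota S^{-1},\qquad Gf(t)=\int_0^te^{A(t-s)}f(s)\,ds.$$
Then $\Gamma\Gamma^+=\mathrm{id}$ and $\langle\iota\theta,a\rangle=\int\theta\cdot\Gamma a$. The operator $G$ is bounded from $L^1$ to $L^\infty$, and from $L^2$ to $L^2\cap L^\infty$. Define
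$$Q(a)=\tfrac12F''(y,y)+\tfrac12\sum_e(\nabla\beta_e\cdot y)\,a_e\,e,\qquad y=G\Gamma a.$$
Then
$$\|r(a)-r(a')\|_1+\|Q(a)-Q(a')\|_1\le C(\|a\|+\|a'\|)\|a-a'\|,\qquad\|Q(a)\|_2\le C\|a\|^2.\tag{1}$$
For $\theta$ supported in $\mathbb R_+$,
$$\mathcal C(\theta)=\int\theta\cdot\Big(\tfrac16\Gamma\big((\iota\theta)^2\big)+Q(\iota\theta)\Big).\tag{2}$$

The set $\{q(z):\frac12\|z\|^2\le\mathcal E\}$ equals $\{u\ge-1:\int\sum_eb_eH(u_e)\le\mathcal E\}$, so it is convex. For step functions $\theta$ supported in $\mathbb R_+$,
$$\sigma_G(\theta)=\max_{\frac12\|z\|^2\le1}\int\theta\cdot\Gamma z,\qquad\sigma_P(\theta)=\max_{\frac12\|z\|^2\le1}\int\theta\cdot\Gamma q(z),\tag{3}$$
with maximisers that are constant on the steps of $\theta$.

The first identity is Cauchy–Schwarz. For the second, use $\sum_eb_ee=0$ and the inequality $vu\le H(u)+\exp(v)-1-v$ with $v=\lambda\theta\cdot e$. Equality holds for $u_e=\exp(\lambda\theta\cdot e)-1$. One can choose $\lambda$ to saturate the constraint, because every nonzero vector has positive inner product with some $e\in E$.

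Let $\theta$ have compact support and bounded variation, and let $|m|$ be the total variation of the measure $m=d\theta+A^T\theta\,dt$. Then $\theta(t)=-\int_{(t,\infty)}e^{A^T(s-t)}m(ds)$. This formula and mollification give, respectively,
$$\|\theta\|_\infty+\|\theta\|_2\le C|m|,\qquad|\mathcal C(\theta)|\le\kappa_1\,\tfrac12\|\iota\theta\|^2\,|m|.\tag{4}$$

By (1) and (2), $|\mathcal C(\theta)|\le C\|\theta\|_\infty\|\theta\|_2^2$, so $\kappa_1<\infty$. By (1) and (3), $|\sigma_P-\sigma_G|\le C\|\theta\|_\infty$, so $\kappa_0<\infty$. For $\theta=v1_{[0,s]}$ with $v\ne0$ and $s\to0$, (3) gives $\sigma_P\ge c/\log(1/s)$, while $\sigma_G=O(\sqrt s)$. Hence $\kappa_0>0$.

### 2.2 Scales and tail bounds

Except in §6.1, $L$ is a parameter with $(\log K)^{100}\le L=o(K)$. Put $\omega=\sqrt{L/K}$. Up to time $e^L$, fluctuations will be of order $\omega$ and coupling errors of order $\omega^2$.

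Let $n$ be the least power of $2$ exceeding $\log(1/\omega)$, and set
$$\rho=n^{-4},\qquad h=n^{-5},\qquad\zeta=n^{-44}.$$
Let $\tau$ be a power of $2$ within a factor $2$ of $\omega^2/n$. Then $n\to\infty$, $n\le\log K$, and $\omega$ is smaller than every fixed negative power of $n$. A *cell* is an interval $(k,k+1]$ and an *$h$-cell* is an interval $(kh,(k+1)h]$, with $k$ an integer.

We compose the rates with the projection onto the ball of radius $n\omega$, so that $\beta_e=b_e+O(n\omega)$ everywhere. This truncation is removed in §5.3. We compare
$$X(t)=x_0+\int_0^tF(X)\,ds+\sum_ee\,M_e(t),\qquad Z(t)=x_0+\int_0^tAZ\,ds+\sum_ee\,W_e(t).$$
Here $KM_e$ is the compensated count of jumps of type $e$, and the $W_e$ are independent Brownian motions with variance $b_et/K$.

Let $Y$ be a martingale on an interval of length at most $K^{21}$, with jumps at most $v/K$ in size and $d\langle Y\rangle\le v^2dt/K$. Let $u\ge(\log K)^2$. Apply the Bernstein–Freedman maximal inequality and a union bound over intervals with endpoints in $K^{-1}\mathbb Z$. Outside an event of probability $e^{-u}$,
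$$|Y(I)|\le Cv\big(\sqrt{u|I|/K}+u/K\big)\quad\text{for all }|I|\le1.\tag{5}$$
Integration by parts on each cell gives, as in [P, Lemma 3.2],
$$\sup_t\Big|\int_0^te^{A(t-s)}df(s)\Big|\le C\operatorname{osc}f.\tag{6}$$

Suppose $|x_0|\le\omega$. Use (5) with $u=3L$, then (6), and note that $|F(x)-Ax|\le Cn^2\omega^2$ in the ball of radius $n\omega$. Outside an event of probability $Ce^{-2L}$, we obtain on $[0,e^L]$
$$|X|+|Z|\le C_0\omega,\qquad|M_e(I)|+|W_e(I)|+|Z(I)|\le C(\omega\sqrt{|I|}+\omega^2)\quad(|I|\le1).\tag{7}$$

### 2.3 The dyadic coupling

A *pair of length $s$* is the following version of the construction in [KMT]. Let $B$ be a standard Brownian motion on $[0,s]$, and let $P(s)$ be the Poisson$(s)$ quantile transform of $B(s)$. For each dyadic subinterval $I$ of $[0,s]$, with halves $I_\pm$, let $P(I_-)$ be the $\mathrm{Bin}(P(I),\frac12)$ quantile transform of
$$\xi_I=(B(I_-)-B(I_+))/\sqrt{|I|}.$$
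Then $P$ is a unit Poisson process. Write $\tilde P(t)=P(t)-t$.

Tusnády's inequality (see [CP, §1]) states that
$$\big|P(I_-)-P(I_+)-\sqrt{P(I)}\,\xi_I\big|\le2+\xi_I^2/4.\tag{8}$$
The Poisson limit of the binomial inequalities of Alfers–Dinges and Serov–Zubkov [SZ] is
$$\mathbf P(P(s)\le k-1)\le\Phi\big(\sqrt s\,\psi(k/s-1)\big)\le\mathbf P(P(s)\le k),\qquad k\ge1,$$
where $\Phi$ is the standard normal distribution function. It follows that
$$|\tilde P(s)-s\,q(B(s)/s)|\le1.\tag{9}$$

All our pairs have $cL/n\le s\le CK$. Each comes with a depth $j$ such that $s2^{-j}$ is of order $L/n$. In particular $j\le Cn$.

**Lemma 2.1.** *Outside an event of probability $e^{-3L}$, the following hold.*

*(a) Suppose that $|\xi_I|\le Cn^{-2}\sqrt L$ for all dyadic $I$ of generation less than $j$, or that $|\tilde P(I)|\le Cn^{-2}\sqrt{L|I|}$ for all dyadic $I$ of generations $1,\dots,j$. Then $\tilde P-B$ is within $o(L)$ of its linear interpolation between $0$ and $s$.*

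*(b) Suppose that $\Xi=\tilde P$ or $\Xi=B$ satisfies*
$$|\Xi(I)|\le C\big(\sqrt{\rho L|I|}+\rho L\big)\quad\text{for all intervals }I\subset[0,s].\tag{10}$$
*Then $\sup|\tilde P-B|=o(L)$.*

*Proof.* By Chernoff bounds, outside such an event $|\sqrt{P(I)}-\sqrt{|I|}|\le C\sqrt L$ in all generations up to $j$. Also, $\tilde P$ and $B$ oscillate by at most $L/\sqrt{\log n}$ on each interval of generation $j$.

(a) Under the second hypothesis, in generations less than $j$ we have $P(I)\ge|I|/2$ and $|P(I_-)-P(I_+)|\le Cn^{-2}\sqrt{L|I|}$. The count $P(I_-)$ is nondecreasing in $\xi_I$. Applying (8) at $\xi=\pm C'n^{-2}\sqrt L=o(\sqrt{|I|})$, with $C'$ large, therefore yields the first hypothesis.

Under the first hypothesis, (8) gives $|(\tilde P-B)(I_-)-(\tilde P-B)(I_+)|\le Cn^{-2}L$. Summing over the $j\le Cn$ generations bounds the deviation from linearity by $CL/n$ at the dyadic points of generation $j$. The oscillation bound covers the other points.

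(b) Part (a) applies because $\sqrt\rho=n^{-2}$. In either case (9) and (10) give $|B(s)/s|\le C\sqrt{\rho L/s}$. Hence $|\tilde P(s)-B(s)|\le1+s|r(B(s)/s)|\le C\rho L$. ∎

## 3. A deterministic lemma

Consider a partition $0=t_0<\dots<t_N$ with $N\le Cn^{12}$ and mesh at most $h$, whose first and last intervals have length $h$. Let $\mathbb H$ be the space of signals on $[0,t_N]$ that are constant on its intervals. Call $a\in\mathbb H$ *admissible* if:

1. $\frac12\|a\|^2\le(1+o(1))\omega^2$;
2. $\|a1_{J_*}\|\ge cn^{-3}\omega$ for some shortest interval $J_*$ of the partition;
3. $|a|\le Cn^{-1/2}\omega$ on the first and last intervals.

**Lemma 3.1.** *For admissible $a$ there are orthogonal maps $R_{\rm I},R_{\rm II}$ of $\mathbb H\oplus\mathbb R$ with the following property. Suppose that either*

- *(I) $(\hat z,\hat\gamma)=R_{\rm I}(z,\gamma)$, and $(z,\gamma)$ is within $n^{-15}\omega$ of $(a,0)$; or*
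- *(II) $(\hat z,\hat\gamma)=R_{\rm II}(z,\gamma)$, and $(\hat z,\hat\gamma)$ is within $n^{-15}\omega$ of $(a,0)$.*

*Then $g=G\big(\Gamma(q(z)-\hat z)+Q(a)\big)$ satisfies*
$$\sup_{[0,t_N]}|g|\le(\kappa+o(1))\omega^2,\qquad|g(t_N)|=o(\omega^2).$$

*Proof.* All functions are considered on $[0,t_N]$, and "step function" refers to the given partition.

Given $g_0=0$ and $g_1,\dots,g_N\in\mathbb R^d$, there is a unique step function $f$ with $Gf(t_i)=g_i$ for all $i$. Integrating $(Gf)'=AGf+f$ over one step gives
$$\|Gf\|_\infty\le(1+Ch)\max_i|g_i|,\qquad f=\frac{g_i-g_{i-1}}{t_i-t_{i-1}}+O(\max_k|g_k|)\ \text{ on }(t_{i-1},t_i].\tag{11}$$
Let $\bar Q$ be the step function of averages of $Q(a)$. By (1) and (6), $\|G(Q(a)-\bar Q)\|_\infty\le C\sqrt h\,\omega^2$. So we may replace $Q(a)$ by $\bar Q$.

**Case 1: $|J_*|\le n^{40}\omega^2$.** Put $a^-=a-n^{-22}a1_{J_*}$ and $\mathcal E=\frac12\|a^-\|^2$. Then
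$$\|a-a^-\|_1+\|q(a)-q(a^-)\|_1=o(\omega^2),\qquad\|a^-\|^2\le\|a\|^2-cn^{-28}\omega^2.$$

Consider three compact convex sets of step functions. The first two are $\mathcal K_G=\{\Gamma v\}$ and $\mathcal K_P=\{\Gamma q(v)\}$, where $v\in\mathbb H$ and $\frac12\|v\|^2\le\mathcal E$. The third is $\mathcal N=\{\dot p\}$, where $p$ is continuous, affine on each step, and $|p|\le\kappa_0\mathcal E$. By (3) and a change of time scale, their support functions at a step function $\theta$, extended by zero, are
$$\mathcal E\sigma_G(\theta(\mathcal E\,\cdot)),\qquad\mathcal E\sigma_P(\theta(\mathcal E\,\cdot)),\qquad\kappa_0\mathcal E\operatorname{Var}\theta.$$
The definition of $\kappa_0$ gives $\mathcal K_P\subset\mathcal K_G+\mathcal N$ and $\mathcal K_G\subset\mathcal K_P+\mathcal N$. So there are such $v$ and $p$ with
$$\Gamma(q(a^-)-v)=\dot p\quad\text{for (I)},\qquad\Gamma(q(v)-a^-)=\dot p\quad\text{for (II)}.$$

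Let $f$ be the step function associated with the values $0,p(t_1),\dots,p(t_{N-1}),0$, and put $k=\Gamma^+(f-\dot p-\bar Q)$. By (11), $\|k\|\le n^C\omega^2$. Put $v'=v-k$ for (I) and $v'=v+k$ for (II).

First take $(z,\hat z)=(a,v')$ for (I), and $(z,\hat z)=(v',a)$ for (II). By (1),
$$\|\Gamma(q(z)-\hat z)+\bar Q-f\|_1=o(\omega^2).$$
So the conclusion holds for these values. In particular $\|G\Gamma(v'-a)\|_\infty\le C\omega^2$.

Since $n^C\omega^3=o(n^{-28}\omega^2)$, we have $s:=(\|a\|^2-\|v'\|^2)^{1/2}\ge cn^{-14}\omega$. Take for $R$ the reflection exchanging $(a,0)$ and $(v',s)$. It moves every point within $n^{-15}\omega$ of $(a,0)$ by $(1+O(1/n))(v'-a,s)$. Compared with the values just considered, $G\Gamma(z-\hat z)$ therefore changes by $o(\omega^2)$. By (1), so does $G\Gamma r(z)$. This settles Case 1.

**Case 2: $|J_*|>n^{40}\omega^2$.** Now $\|a\|_\infty=o(1)$, so $\|r(a)-a^2/6\|_1=o(\omega^2)$. Put $f_0=\Gamma(a^2/6)+\bar Q$. Then $\|f_0\|_1\le C\omega^2$, and hence $\|f_0\|_2\le C\omega^2|J_*|^{-1/2}$.

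We claim that there is $w\in\mathbb H$ with
$$\langle w,a\rangle=0,\qquad\|w\|\le Cn^6\omega^2|J_*|^{-1/2},$$
such that $G(f_0-\Gamma w)$ satisfies the two bounds of the lemma. Write $a=\iota\theta+k$ with $\theta=S^{-1}\Gamma a$. Then $\Gamma k=0$, so $k$ is orthogonal to the range of $\iota$.

If $\|k\|\ge n^{-1/4}\omega$, take $w=\Gamma^+f_0-\langle\Gamma^+f_0,a\rangle k/\|k\|^2$, for which $f_0-\Gamma w=0$. If $\|k\|$ and $\|\theta\|_2$ are both less than $n^{-1/4}\omega$, then $\|f_0\|_1=o(\omega^2)$, and we take $w=0$.

Suppose finally that $\|k\|<n^{-1/4}\omega\le\|\theta\|_2$. On each step, let $\tilde\theta$ be the solution of $\tilde\theta'=-A^T\tilde\theta$ with the same average as $\theta$. Extend it by zero outside $[0,t_N]$. Then $|\tilde\theta-\theta|\le Ch|\theta|$, and
$$m=d\tilde\theta+A^T\tilde\theta\,dt=\sum_im_i\delta_{t_i}.$$
By (4), $|m|\ge cn^{-1/4}\omega$. Admissibility then gives $|m_0|+|m_N|=o(|m|)$. Since $\|a-\iota\tilde\theta\|=o(\omega)$, formulas (1), (2) and (4) give
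$$\Big|\int\theta\cdot f_0\Big|\le|\mathcal C(\tilde\theta)|+o(\omega^2)|m|\le(\kappa_1+o(1))\omega^2|m|.$$

For any step function $f$, integration by parts gives
$$\int\theta\cdot f=\int\tilde\theta\cdot f=-\sum_im_i\cdot Gf(t_i).$$
Prescribe $g_0=g_N=0$ and $g_i=\lambda m_i/|m_i|$ for $0<i<N$, with $g_i=0$ if $m_i=0$. Some $\lambda$ with $|\lambda|\le(\kappa_1+o(1))\omega^2$ makes $\int\theta\cdot f=\int\theta\cdot f_0$. By (11), $w=\Gamma^+(f_0-f)$ has the claimed properties.

Now put $u=a1_{J_*}/\|a1_{J_*}\|^2$ and $\Omega v=\langle u,v\rangle w-\langle w,v\rangle u$. The operator $\Omega$ is antisymmetric, and $\Omega a=w$. We have $\|u\|\le Cn^3/\omega$, $\|u\|_1\le C|J_*|^{1/2}\|u\|$ and $\|G\Gamma w\|_\infty\le C\omega^2$. Consequently
$$\|\Omega\|\le Cn^{-11},\qquad\|G\Gamma\Omega v\|_\infty\le Cn^9\omega\|v\|.$$
Take $R_{\rm I}=R_{\rm II}=\exp(\Omega)\oplus1$. Then $\hat z-z=\Omega\bar z$, where $\bar z=\int_0^1\exp(t\Omega)z\,dt$. Both $z$ and $\bar z$ are within $Cn^{-11}\omega$ of $a$. Hence $\|G\Gamma(\hat z-z-w)\|_\infty\le Cn^{-2}\omega^2$ and $\|r(z)-a^2/6\|_1=o(\omega^2)$. It follows that $g=G(f_0-\Gamma w)+o(\omega^2)$. ∎

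## 4. Two couplings on a window of polynomial length

Call a point $x_0$ *calm* if $|x_0|\le n^{-1/4}\omega$. In this section $x_0$ is calm and $T\in[K^{20},3K^{20}]$ is an integer.

### 4.1 Construction

Split each rate into a pilot, a main and a feedback channel:
$$\beta^{\mathsf p}_e=\rho b_e,\qquad\beta^{\mathsf m}_e=(1-2\rho)b_e,\qquad\beta^{\mathsf f}_e(x)=\beta_e(x)-(1-\rho)b_e=\rho b_e+O(n\omega).$$
Put $\rho_{\mathsf p}=\rho_{\mathsf f}=\rho$ and $\rho_{\mathsf m}=1-2\rho$. For each channel $i$ we construct a compensated counting process $KM^i_e$ and a Brownian motion $W_e^i$ of variance $\rho_ib_et/K$. There are two versions of the construction, I and II.

**Pilot channel.** For each $e$ and each cell, take an independent pair of length $K\rho b_e$. Rescale its time linearly to the cell, divide by $K$, and concatenate. This defines $M^{\mathsf p}$ and $W^{\mathsf p}$.

**Partition and signal.** In version I put $Y^{\mathsf p}=M^{\mathsf p}$ and $\phi=\psi$. In version II put $Y^{\mathsf p}=W^{\mathsf p}$ and $\phi=\mathrm{id}$. Let $u^{\mathsf p}_e(I)=Y_e^{\mathsf p}(I)/(\rho b_e|I|)$. A dyadic interval $I$ with $\tau\le|I|\le h$ is *marked* if
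$$\max_e|u_e^{\mathsf p}(I)|\sqrt{|I|}>n^{-3}\omega.$$
Starting from the $h$-cells, repeatedly bisect every interval that strictly contains a marked interval. Call the resulting partition $\mathcal P$.

The cells within distance $n$ of a marked interval, and their subintervals, are *active*. A *cluster* is a maximal run of active cells. Define the signal $a$ to be $\phi(u^{\mathsf p}(J))$ on each active $J\in\mathcal P$, and $0$ elsewhere.

**Main channel.** Given the pilot, take independent pairs of lengths $K\rho_{\mathsf m}b_e|J|$, for $e\in E$ and $J\in\mathcal P$, with depth $\log_2(|J|/\tau)$. They define $M^{\mathsf m}$ and $W^{\mathsf m}$. Each of these two processes, taken separately, is independent of the pilot.

Let $z_e=W^{\mathsf m}_e(J)/(\rho_{\mathsf m}b_e|J|)$ on each active $J\in\mathcal P$, and $z=0$ elsewhere. Attach an independent $N(0,1/(\rho_{\mathsf m}K))$ variable $\gamma$ to each cell. A cluster uses the variable of its first cell.

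On each cluster, $(z,\gamma)$ is an isotropic Gaussian vector given the pilot. If the restriction of $a$ to the cluster is admissible, apply $R_{\rm I}$ or $R_{\rm II}$, according to the version. Otherwise apply the identity. Call the result $(\hat z,\hat\gamma)$, and put
$$\widehat W_e^{\mathsf m}=W_e^{\mathsf m}+\rho_{\mathsf m}b_e\int_0^\cdot(\hat z_e-z_e).$$
Given the pilot, $(\widehat W^{\mathsf m},\hat\gamma)$ has the same law as $(W^{\mathsf m},\gamma)$.

The constants in "admissible" are those obtained in Proposition 4.1(b) below, which do not depend on the orthogonal maps. For measurability, fix a countable dense set of admissible signals for each partition, and use the map of the first one within $n^{-16}\omega$ of $a$. This does not affect the estimates.

**Feedback channel.** Let $W^{\mathsf f}$ be independent of everything so far. Let $Z$ and $\widehat Z$ start at $x_0$ and be driven, respectively, by
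$$W=W^{\mathsf p}+W^{\mathsf m}+W^{\mathsf f},\qquad\widehat W=W^{\mathsf p}+\widehat W^{\mathsf m}+W^{\mathsf f}.$$
Put $\widetilde W_e=\int\sqrt{\beta_e^{\mathsf f}(Z)/(\rho b_e)}\,dW_e^{\mathsf f}$.

Apply Knight's theorem [RY, Ch. V, Theorem 1.10] conditionally on the pilot, the main channel and $\gamma$. It gives independent standard Brownian motions $B_{e,k}$, independent of those variables, such that
$$K\widetilde W_e((k,t])=B_{e,k}\Big(K\int_k^t\beta_e^{\mathsf f}(Z)\Big),\qquad k\le t\le k+1.$$
Beyond the range of the clock, $B_{e,k}$ is continued independently. Complete each $B_{e,k}$ to a pair $(P_{e,k},B_{e,k})$ of length $K\max\beta_e^{\mathsf f}$.

Let $X$ start at $x_0$ and make the pilot jumps, the main jumps, and $P_{e,k}\big(K\int_k^t\beta_e^{\mathsf f}(X)\big)$ feedback jumps of type $e$ during $(k,t]$. The Poisson processes involved are independent. By [EK, Ch. 6, Theorem 4.1], $X$ is the truncated chain, with each jump labelled by a channel. Given $X$, the labels are independent, with probabilities $\beta_e^i/\beta_e$ evaluated just before the jump.

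In both versions, $(X,\widehat W)$ is thus a coupling of the chain and the Gaussian noise.

### 4.2 Analysis

The *input* is $X$ in version I and $\widehat W$ in version II. Put
$$(Y^{\mathsf p},Y^{\mathsf m},Y^{\mathsf f})=(M^{\mathsf p},M^{\mathsf m},M^{\mathsf f})\ \text{ in I},\qquad(Y^{\mathsf p},Y^{\mathsf m},Y^{\mathsf f})=(W^{\mathsf p},\widehat W^{\mathsf m},W^{\mathsf f})\ \text{ in II}.$$
Their sum $Y$ is a function of the input. Let $u^i_e(I)=Y^i_e(I)/(\rho_ib_e|I|)$ and $u_e(I)=Y_e(I)/(b_e|I|)$.

Call an event $\mathcal B$ *negligible* if, for every event $\mathcal A$ determined by the input,
$$\mathbf P(\mathcal B\cap\mathcal A)\le CK^{-10}\,\mathbf P(\mathcal A)+e^{-(1-o(1))L}.\tag{12}$$
A union of boundedly many negligible events is negligible.

**Proposition 4.1.** *In both versions, the following hold outside a negligible event. They also hold if all the orthogonal maps are replaced by the identity.*

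*(a) $|u^i_e(I)-u_e(I)|\le\zeta\omega/\sqrt{|I|}$ for all $i$, all $e$, and all intervals with $\tau\le|I|\le1$.*

*(b) At most $Cn^{12}$ intervals of $\mathcal P$ are active, and $\frac12\|a\|^2\le(1+o(1))\omega^2$. The signal $a$ is admissible on every cluster not touching $0$ or $T$. On the union of the clusters, $(z,\gamma)$ in version I, or $(\hat z,\hat\gamma)$ in version II, is within $Cn^{-16}\omega$ of $(a,0)$.*

*(c) Uniformly on $[0,T]$,*
$$X-\widehat Z=G\big(\Gamma(q(z)-\hat z)+Q(a)\big)+o(\omega^2).$$

*Proof.* Discard the exceptional events of (7), for both $Z$ and $\widehat Z$, and those of Lemma 2.1 for all pairs. There are only polynomially many pairs.

**(a)** In version II, $Y^i-\rho_iY$ is a Brownian motion independent of the input. Apply (5) with $u=(\log K)^2$.

In version I,
$$\mathbf E[M_e^i(I)\mid X]=\rho_iM_e(I)+\int_I\big(\beta^i_e/\beta_e-\rho_i\big)(X(t-))\,dM_e(t).$$
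The integrand is $O(n\omega)$. By (5) with $u=3L$, the integral is at most $n^C\omega^2\sqrt{|I|}$ in absolute value.

By (7), $I$ contains at most $CnK|I|$ jumps. Given $X$, apply Hoeffding's inequality to the labels in each of the polynomially many runs of consecutive jumps. Outside a negligible event, $M^i_e(I)$ is then within $C\sqrt{n|I|/K}\log K$ of its conditional mean for all $I$. This suffices, because $\rho^{-1}\sqrt n\,\log K/\sqrt L=o(\zeta)$.

**(b)** Fix a family $\mathcal J$ of at most $n^{13}$ disjoint dyadic intervals with lengths in $[\tau,h]$. The variables $\frac12K\rho_{\mathsf m}b_e|J|\,\phi(u^{\mathsf m}_e(J))^2$ are independent. By Chernoff's bound, each exceeds $t$ with probability at most $2e^{-t}$. So each has exponential moment at most $1+2L$ at the parameter $1-1/L$.

There are at most $K^{Cn^{13}}=e^{o(L)}$ such families. Hence, outside an event of probability $e^{-(1-o(1))L}$, all of them satisfy
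$$\tfrac12\sum_{J\in\mathcal J}\sum_eb_e|J|\,\phi(u_e^{\mathsf m}(J))^2\le\omega^2.\tag{13}$$

We have $\phi(v)^2\ge c\min(v^2,1)$. By (a), a marked interval therefore contributes at least $cn^{-6}\omega^2$ to (13). The minimal marked intervals are disjoint, so there are at most $Cn^6$ of them. Each accounts for at most $Cn/h$ active intervals of $\mathcal P$. This gives the bound $Cn^{12}$.

We next record a continuity estimate. If $|J|\ge\tau$, $|J|\phi(v)^2\le C\omega^2$ and $|v-v'|\le C\zeta\omega/\sqrt{|J|}$, then
$$\sqrt{|J|}\,|\phi(v)-\phi(v')|\le C\sqrt\zeta\,\omega.\tag{14}$$
This is trivial for $\phi=\mathrm{id}$. For $\phi=\psi$, note that $|v-v'|=o(1)$. If $v\ge-1/2$, use the Lipschitz bound. Otherwise $|J|\le C\omega^2$, and the Hölder bound applies.

By (a), (13) and (14), $a$ is within $Cn^6\sqrt\zeta\,\omega=Cn^{-16}\omega$ of the signal equal to $\phi(u^{\mathsf m}(J))$ on active $J\in\mathcal P$. This proves the bound on $\|a\|$. In version II that signal is $\hat z$.

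In version I, (9) gives $|q(z_e)-u_e^{\mathsf m}(J)|\le C/(K|J|)$ on $J$. By (14), the signal $\psi(q(z))=\max(z,-\sqrt2)$ is within $Cn^{-16}\omega$ of $a$. It remains to control the overshoot below $-\sqrt2$.

Condition on the pilot and on all the Poisson processes; these determine $X$. For a main pair, the conditional law of $B(s)$ is then its law given $P(s)$. An overshoot forces $P(s)\le1$, and each of the values $0$ and $1$ has probability at least $e^{-s}$. Thus the conditional probability that $B(s)/\sqrt s<-\sqrt{2s}-\log K$ is at most $e^{-(\log K)^2/2}$. Outside a negligible event, the total overshoot has norm at most $Cn^6\log K/\sqrt K=o(n^{-16}\omega)$.

The variables $\gamma$ in version I, and $\hat\gamma$ in version II, are independent of the input. So they are all $O(\log K/\sqrt K)$ outside a negligible event.

Finally, we check admissibility. Minimal marked intervals belong to $\mathcal P$, and every bisected interval strictly contains one. So some shortest interval of each cluster is marked, which gives condition 2. If the cluster does not touch $0$ or $T$, its first and last intervals are unmarked $h$-cells, which gives condition 3.

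**(c)** Put $D=\sup_{[0,T]}|X-Z|$, so that $D\le C\omega$. We treat the three channels in turn.

*Pilot and feedback.* By (a) and (7), for $i=\mathsf p,\mathsf f$,
$$|Y_e^i(I)|\le C\rho(\omega\sqrt{|I|}+\omega^2)\qquad(|I|\le1).$$
For $|I|<\tau$, this follows by writing $I$ as a difference of two intervals with lengths in $[\tau,2\tau]$. Also, (5) with $u=3L$ gives
$$|(\widetilde W_e-W_e^{\mathsf f})(I)|\le n^C\omega(\omega\sqrt{|I|}+\omega^2).\tag{15}$$

Take $\Xi=\tilde P$ in version I and $\Xi=B$ in version II. These bounds give (10) for the pilot pairs, and for the part of each feedback pair covered by its clock. The rest of $\Xi$ is independent of the input: in version I by the strong Markov property, and in version II by construction. By (5) with $u=(\log K)^2$, it also satisfies (10) outside a negligible event.

So Lemma 2.1(b) applies to all these pairs. The feedback clocks of $X$ and $Z$ differ by at most $CKD$. Using (10) once more, we obtain
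$$\operatorname{osc}(M^{\mathsf p}-W^{\mathsf p})=o(\omega^2),\qquad\operatorname{osc}(M^{\mathsf f}-\widetilde W)\le o(\omega^2)+C\omega\sqrt{\rho D}.\tag{16}$$

*Main channel.* A dyadic interval $I$ of length at least $\tau$ that lies strictly inside some $J\in\mathcal P$ is unmarked. By (a), $|Y^{\mathsf m}(I)|\le Cn^{-3}\omega\sqrt{|I|}$. So Lemma 2.1(a) applies on every $J$. In version II this uses that $W^{\mathsf m}-\widehat W^{\mathsf m}$ is affine on $J$, so that both processes have the same coefficients $\xi_I$.

On an active $J$, (9) gives
$$(M_e^{\mathsf m}-W_e^{\mathsf m})(J)=\rho_{\mathsf m}b_e|J|\,r(z_e)+O(1/K).$$
On an inactive $J$ we have $|u^{\mathsf m}(J)|\le Cn^{-1/2}\omega$, so (9) bounds the same increment by $Ch\omega^2/n+1/K$. Summing, and using $n^{12}/K=o(\omega^2)$,
$$\operatorname{osc}\Big(M_e^{\mathsf m}-W_e^{\mathsf m}-\rho_{\mathsf m}b_e\int r(z_e)\Big)=o(\omega^2).\tag{17}$$

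*First-order behaviour.* By (b) and orthogonality, $\|z\|\le C\omega$. By Lemma 3.1 and (1), each cluster contributes $O(\omega^2)$ to $G\Gamma(z-\hat z)$. This contribution decays exponentially after the cluster ends, and clusters end at distinct integers. Hence
$$Z-\widehat Z=\rho_{\mathsf m}G\Gamma(z-\hat z)=O(\omega^2).\tag{18}$$
By (6) and (15)–(17), both $D$ and $\operatorname{osc}(W^{\mathsf f}-Y^{\mathsf f})$ are $O(\omega^{3/2})$.

On each $h$-cell $I$, $u^{\mathsf p}(I)$ equals the mean of $a$ over $I$, up to $o(\omega)$. For inactive $I$ this holds because $I$ is unmarked. For active $I$ it follows from the definition of $a$ and from $\|r(a)\|_1\le C\omega^2$. By (a), the same holds for $u(I)$ and $u^{\mathsf f}(I)$.

Incomplete $h$-cells contribute $O(\omega\sqrt h)$, so $\operatorname{osc}(Y_e-b_e\int a_e)=o(\omega)$. Since $x_0$ is calm, (6) shows that $X$ in version I, or $\widehat Z$ in version II, equals $y+o(\omega)$, where $y=G\Gamma a$. The same then holds for all three of $X$, $Z$ and $\widehat Z$. In particular
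$$F(X)-AX=\tfrac12F''(y,y)+o(\omega^2).\tag{19}$$

*State dependence of the noise.* Let $t_h$ be the left endpoint of the $h$-cell containing $t$. As long as (7) holds,
$$\sqrt{\frac{\beta_e^{\mathsf f}(Z(t))}{\rho b_e}}-1=\frac{\nabla\beta_e\cdot Z(t_h)}{2\rho b_e}+O(\omega\sqrt h/\rho).$$
Integrate against $W_e^{\mathsf f}$. By stopping and (5) with $u=3L$, the integral of the remainder has oscillation at most $C\omega^2\sqrt{h/\rho}=o(\omega^2)$. The same bound holds for the integral of the first term over an incomplete $h$-cell.

On a complete $h$-cell, $W_e^{\mathsf f}(I)/(\rho b_e)=\int_Ia_e+o(\omega h)$. Therefore
$$\operatorname{osc}\Big(\widetilde W_e-W_e^{\mathsf f}-\tfrac12\int(\nabla\beta_e\cdot y)\,a_e\Big)=o(\omega^2).\tag{20}$$

*Conclusion.* Combining (6), (16), (17), (19) and (20),
$$X-Z=G\big(\rho_{\mathsf m}\Gamma r(z)+Q(a)\big)+o(\omega^2)+O(\omega\sqrt{\rho D}).$$
The first term is $O(\omega^2)$. It follows that $D=O(\omega^2)$, so the last term is $o(\omega^2)$. Add (18) and use $\rho_{\mathsf m}\to1$. ∎

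**Corollary 4.2.** *Outside a negligible event, if no cluster meets $[0,K]\cup[T-K,T]$, then $|X-\widehat Z|\le(\kappa+o(1))\omega^2$ on $[0,T]$, and $|X-\widehat Z|=o(\omega^2)$ on $[0,K]\cup\{T\}$.*

*Proof.* If $t$ is not interior to a cluster, then $|a|\le Cn^{-1/2}\omega$ during the $n/2$ time units before $t$. Hence $G\Gamma a(t)=o(\omega)$. It follows that $Q(a)-\sum_\Lambda1_\Lambda Q(a1_\Lambda)$, where $\Lambda$ runs over the clusters, has $L^1$ norm $o(\omega^2)$ on every cell.

By Proposition 4.1(c) and (6), $X-\widehat Z$ is therefore, up to $o(\omega^2)$, the sum over clusters of the functions $g$ of Lemma 3.1. Each of these vanishes before its cluster and is at most $(\kappa+o(1))\omega^2$ on it. After the cluster it decays exponentially from a value $o(\omega^2)$. ∎

## 5. Proof of Theorem 1(a)

### 5.1 Removing conditionally rare failures

Let $\nu$ be the law of $W$ on $C([0,T];\mathbb R^E)$, and let $\mu$ be a probability measure on a Polish space. For a subset $\mathcal R$ of the product space, let $\mathcal R^\lambda$ be its enlargement in the second coordinate by the closed Cameron–Martin ball of radius $\lambda$. Subscripts $1$ and $2$ denote marginals.

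**Lemma 5.1.** *Let $p>0$, and let $\eta>0$ be smaller than a suitable absolute constant. Suppose a Borel set $\mathcal R$ carries measures $\pi,\pi'$ such that, on all Borel sets,*
$$\pi_1\ge(1-\eta)\mu-p,\quad\pi_2\le\nu,\qquad\pi'_2\ge(1-\eta)\nu-p,\quad\pi_1'\le\mu.$$
*Then some coupling of $\mu$ and $\nu$ gives $\mathcal R^{C\eta}$ probability at least $1-(1+3\eta)p$, where $C$ is absolute.*

*Proof.* By inner regularity we may assume that $\mathcal R$ is compact, at the cost of replacing $p$ by $p'=(1+\eta)p$. Then $\mathcal R^\lambda$ is compact too.

Let $\mathcal A$ be closed, and let $\mathcal R(\mathcal A)$ be the set of points related to some point of $\mathcal A$. Put $\alpha=\mu(\mathcal A)$ and $\beta=\nu(\mathcal R(\mathcal A))$. The measure $\pi$ gives $\beta\ge(1-\eta)\alpha-p'$. The measure $\pi'$, applied to the complement of $\mathcal R(\mathcal A)$, gives $1-\alpha\ge(1-\eta)(1-\beta)-p'$. Together these imply
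$$\alpha\le\beta+2\eta\min(\beta,1-\beta)+(1+3\eta)p.$$
By the Gaussian isoperimetric inequality [Bo], for $\lambda\le1$,
$$\nu(\mathcal R^\lambda(\mathcal A))\ge\Phi(\Phi^{-1}(\beta)+\lambda)\ge\beta+c\lambda\min(\beta,1-\beta).$$
So $\mu(\mathcal A)\le\nu(\mathcal R^{C\eta}(\mathcal A))+(1+3\eta)p$ for all closed $\mathcal A$. By Strassen's theorem [S, Theorem 11], this inequality implies that the required coupling exists. ∎

### 5.2 Long windows

We join windows at random times, so that trouble at a junction is again conditionally rare.

A cell is *loud* for $Y=M$ or $Y=W$ if it contains a dyadic $I$ with $\tau\le|I|\le h$ and $\max_e|u_e(I)|\sqrt{|I|}>\frac12n^{-3}\omega$. By the Bernstein–Freedman inequality, this has conditional probability at most $K^Ce^{-cn^{-6}L}\le e^{-(\log K)^3}$ given the past.

We enlarge these events so that their probabilities are also bounded below.

- A cell is *flagged for $X$* if it is loud for $M$, or if $X$ jumps during its first $K^{-20}$ units of time.
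- For $0\le\lambda\le1$, a cell is *$\lambda$-flagged for $W$* if $|W_e(I)|\sqrt{K/(b_e|I|)}\ge\log K-\lambda$ for some $e$ and some dyadic $I$ in it with $\tau\le|I|\le h$.

Loud cells are flagged. In both cases, the conditional probability of a flag given the past lies between $e^{-(\log K)^2}$ and $CK^{-19}$.

Fix $\delta>0$ so small that $2\delta(1+\sup_{t\geq0}\|e^{At}\|)\le\kappa$. Let $Z$ start at $X(0)$ and be driven by $W$. Let $\mathcal R_T(\lambda)$ be the set of pairs $(X,W)$ on $[0,T]$ that satisfy at least one of the following.

- **(G)** $|X-Z|\le(\kappa+\delta)\omega^2+\lambda$ on $[0,T]$, $|X-Z|\le\delta\omega^2+\lambda$ on $[0,K]\cup\{T\}$, and $X(T)$ is calm.
- **(L)** The first $\lceil2K\rceil$ cells include one flagged for $X$ and one $\lambda$-flagged for $W$.
- **(R)** The same holds for the last $\lceil2K\rceil$ cells.

A Cameron–Martin shift of norm $\lambda'$ moves $Z$ by at most $C\lambda'/\sqrt K\le\lambda'$, whatever $T$ is. It moves the statistics defining the flags by at most $\lambda'$. So $\mathcal R_T(\lambda)^{\lambda'}\subset\mathcal R_T(\lambda+\lambda')$.

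**Proposition 5.2.** *For every integer $T\in[K^{20},e^L]$ and every calm starting point, there is a coupling with*
$$\mathbf P\big((X,W)\notin\mathcal R_T(K^{-7})\big)\le Te^{-(1-o(1))L}.$$

*Proof.* Let $\mu$ be the law of $X$. We construct, by induction on $T$, couplings that lie in $\mathcal R_T(\lambda_T)$ except with probability $p_T$, uniformly over calm starting points.

*Base case: $T\le3K^{20}$.* Use either coupling of §4, and work outside the negligible event. Suppose the input has no loud cell in the two end zones. By Proposition 4.1(a), these zones contain no marked interval, so Corollary 4.2 applies. The input noise has oscillation $O(n^{-1/2}\omega)$ in the last zone, so $X(T)=O(n^{-1/2}\omega)$ is calm. Thus $(X,\widehat W)$ satisfies (G) with $\lambda=0$.

Take the law of $(X,\widehat W)$ in version I, restricted to (G). For each of the two end zones, add the product measure
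$$\mu(\,\cdot\,\cap\{\text{a loud cell in that zone}\})\otimes\nu(\,\cdot\mid\text{a $0$-flagged cell in that zone}).$$
These measures are carried by (L) and (R). Their second marginals sum to at most $CKe^{-(\log K)^3+(\log K)^2}\nu\le K^{-10}\nu$.

Divide the total by $1+K^{-10}$. By (12), the result is a measure $\pi$ as in Lemma 5.1, with $\eta=CK^{-10}$ and $p=e^{-(1-o(1))L}$. Version II gives $\pi'$ in the same way, with the roles of $\mu$ and $\nu$ exchanged. The lemma yields $\lambda_T\le CK^{-10}$ and $p_T\le e^{-(1-o(1))L}$.

*Inductive step: $T>3K^{20}$.* Choose an integer $s$ uniformly in $[T/3,2T/3]$. Run the coupling for length $s$, and then the coupling for length $T-s$ started from $X(s)$. If $X(s)$ is not calm, use the independent coupling for the second piece. For each $s$ this couples $\mu$ and $\nu$. So $s$ is independent of $X$, and also independent of $W$.

If the first piece satisfies (L), so does the whole. If the first satisfies (G) and the second satisfies (R), the whole satisfies (R).

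Suppose both pieces satisfy (G) with parameter $\lambda\le K^{-7}$. The error at time $s+t$ is the error of the second piece plus $e^{At}(X(s)-Z(s))$. For $t\le K$ this sum is at most $\kappa\omega^2$ in norm, by the choice of $\delta$. For $t\ge K$ the extra term is at most $K^{-10}$. So the whole satisfies (G) with parameter $\lambda+K^{-10}$.

Apart from an event of probability at most $\max_s(p_s+p_{T-s})$, the only remaining possibility is that the first piece satisfies (R) or the second satisfies (L). Then both $X$ and $W$ have a flagged cell within distance $3K$ of $s$.

By binomial domination, each of $X$ and $W$ has at most $K^{-10}T$ flagged cells, except with probability $e^{-K}$. Given either such path, the remaining possibility thus has conditional probability at most $CK^{-9}$. Apply Lemma 5.1 with $\eta=CK^{-9}$, taking for both $\pi$ and $\pi'$ this coupling restricted to the relation. We obtain
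$$\lambda_T\le\max_s\lambda_s+CK^{-9},\qquad p_T\le(1+CK^{-9})\big(\max_s(p_s+p_{T-s})+e^{-K}\big).$$
The recursion has depth at most $3L=o(K)$ and involves at most $T$ pieces. Hence $\lambda_T\le K^{-7}$ and $p_T\le Te^{-(1-o(1))L}$. ∎

The events (L) and (R) have probability $O(K^{-18})$. So, outside an event of probability $CK^{-18}+Te^{-(1-o(1))L}$,
$$\sup_{[0,T]}|X-Z|\le(\kappa+2\delta)\omega^2.\tag{21}$$

### 5.3 The initial phase and the truncation

Take $L=(1+\delta)\log T$ and $t_1=(\log K)^2$. On $[0,t_1]$ use Theorem P with $\varepsilon=(\log K)^2/K=o(\omega^2)$. Outside an event of probability $o(1/K)$, the error there is $o(\omega^2)$ and $X^K_x(t_1)$ is calm.

From time $t_1$ on, use (21) on a window of length $\lceil T\rceil$, and drive $U_x$ by $\sqrt{K/b_e}\,W_e$. The true chain can follow the truncated one until it leaves the ball of radius $n\omega$. By (7), this happens with probability $o(1/K)$.

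The coefficients of the linear equation for $Z^K_x$ differ from those for $Z$ by $O(e^{-ct})$. Variation of constants and Doob's inequality give
$$\mathbf E\sup_{t\ge0}\big|Z_x^K(t_1+t)-Z(t)-e^{At}\big(Z^K_x(t_1)-Z(0)\big)\big|\le Ce^{-ct_1}.\tag{22}$$
Thus $\Delta(T)\le(\kappa+3\delta)(1+\delta)\log T/K$ outside an event of probability $o(1/K)$. Since $\delta$ is arbitrarily small, Theorem 1(a) follows. ∎

## 6. Lower bounds

Both arguments compare statistics of the two paths whose behaviour is determined by the marginal laws. They therefore apply to every coupling.

### 6.1 Proof of Theorem 2

Put $L=\log(KT)$ and $\omega^2=L/K$. Fix a nonzero step function $\theta$ supported in $[0,R]$. Cut $[T/2,T]$ into $e^{(1+o(1))L}$ blocks of length $R\omega^2$, with left endpoints $s_j$. Define
$$\ell_j(f)=\int\theta\big((t-s_j)/\omega^2\big)\cdot df(t).$$
Summation by parts gives $|\ell_j(f)|\le\operatorname{Var}\theta\,\sup|f|$.

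By the facts quoted after Theorem P, with probability tending to $1$ the chain stays within $o(1)$ of $x_*$ on $[T/2,T]$. So we may modify its rates during this period to be $b_e+o(1)$ everywhere. The exponential martingale then gives, uniformly in the past and for each real $\lambda$,
$$\frac1L\log\mathbf E\big[\exp(\lambda K\ell_j(X^K_x))\mid\text{past}\big]\longrightarrow\int\sum_eb_e\big(\exp(\lambda\theta\cdot e)-1\big)dt.$$
The limit is smooth, strictly convex and superlinear, with derivative $0$ at $0$. Its Legendre transform $\mathcal I$ is therefore continuous and strictly increasing on $\mathbb R_+$, and $\mathcal I(\sigma_P(\theta))=1$.

By the Gärtner–Ellis theorem, for each $v>0$, the conditional probability that $\ell_j(X^K_x)>v\omega^2$ is $e^{-(\mathcal I(v)+o(1))L}$. A union bound in one direction, and successive conditioning in the other, give
$$\omega^{-2}\max_j\ell_j(X^K_x)\to\sigma_P(\theta)\quad\text{in probability}.$$

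The martingale parts of the $\ell_j(Z_x^K)$ are independent centred Gaussian variables with variances $(1+o(1))\omega^2K^{-1}\int\theta^TS\theta$. Their maximum divided by $\omega^2$ tends to $\sigma_G(\theta)$ in probability.

If $\Delta(T)\le\kappa_0\omega^2$ and the chain stays within $o(1)$ of $x_*$, then so does $Z^K_x$. Its drift then contributes $o(\omega^2)$ to each $\ell_j$. Comparing the two maxima shows that, with probability tending to $1$,
$$\Delta(T)\ge\Big(\frac{|\sigma_P(\theta)-\sigma_G(\theta)|}{\operatorname{Var}\theta}-\frac\delta2\Big)\omega^2.$$
Choose $\theta$ nearly optimal. ∎

### 6.2 Proof of Theorem 1(b)

By Theorem 2, it remains to prove the bound with $\kappa_1$ in place of $\kappa$, assuming $\kappa_1>0$. Take $L=\log T$. The functional $\mathcal C$ is odd, cubic and invariant under time shifts. So it suffices to consider $\theta\in C_c^\infty((0,\infty);\mathbb R^d)$ with $\frac12\int\theta^TS\theta=1$ and $\mathcal C(\theta)>0$. Put
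$$\ell(f)=-\int f\cdot(\dot\theta+A^T\theta)\,dt.$$
Then $\ell(Gf)=\int\theta\cdot f$. Whatever the starting point, $\ell(Z)=\sum_e\int(\theta\cdot e)\,dW_e$ has law $N(0,2/K)$. Fix $\alpha\in(0,1)$, and let
$$\mathcal A=\{\ell(Z)>2\alpha\omega\},\qquad p_0=\mathbf P(\mathcal A)=e^{-(\alpha^2+o(1))L}.$$

**A tail comparison.** We claim that, from any calm starting point,
$$\mathbf P\big(\ell(X)>2\alpha\omega+(\alpha^2\mathcal C(\theta)-\delta)\omega^2\big)\ge(1-CK^{-10})\,p_0.\tag{23}$$

Use version II of §4 with all orthogonal maps equal to the identity, so that the input is $W$. Write
$$W_e=\tfrac12\ell(Z)\,b_e\int_0^\cdot\theta\cdot e\,dt+W_e^\perp,$$
where $W^\perp$ is independent of $\ell(Z)$. Given $\mathcal A$, with probability at least $1-K^{-10}$ we have both $\ell(Z)=2\alpha\omega+O(\log K/\sqrt K)$ and $|W^\perp(I)|\le\zeta\omega\sqrt{|I|}$ for all dyadic $I$ with $\tau\le|I|\le h$.

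Since $\alpha<1$, (12) shows that the conclusions of Proposition 4.1 also hold with conditional probability at least $1-CK^{-10}$. On these events, $u^{\mathsf p}(I)$ equals the mean of $\alpha\omega\,\iota\theta$ over $I$, up to $O(\zeta\omega/\sqrt{|I|})$.

Some $h$-cell in the support of $\theta$ is then marked, so the whole support is active. By Proposition 4.1(b), both $a$ and $z$ are within $o(\omega)$ of $\alpha\omega\,\iota\theta$. Proposition 4.1(c), together with (1) and (2), gives
$$\ell(X)-\ell(Z)=\int\theta\cdot\big(\Gamma r(z)+Q(a)\big)+o(\omega^2)=\big(\alpha^2\mathcal C(\theta)+o(1)\big)\omega^2.$$
This proves (23).

**Counting exceedances.** As in §5.3, with probability tending to $1$, after time $t_1$ the chain $X^K_x$ agrees with a truncated chain that stays in the ball of radius $C_0\omega$. Likewise, by (22), $Z^K_x$ stays within $o(\omega^2)$ of a process $Z$.

Cut $[t_1,T]$ into $N=e^{(1-o(1))L}$ blocks of length $2K$, and apply a translate of $\ell$ to the second half of each block. Suppose $|X|\le C_0\omega$ at the start of a block. By (5) with $u=(\log K)^2$ and (6), $X$ is calm at the midpoint with conditional probability at least $1-K^{-10}$.

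By (23), unless the chain leaves that ball, the number of blocks with
$$\ell(X)>2\alpha\omega+(\alpha^2\mathcal C(\theta)-\delta)\omega^2$$
dominates a $\mathrm{Bin}(N,(1-CK^{-10})p_0)$ variable.

The number of blocks with $\ell(Z)>2\alpha\omega+\delta\omega^2$ is $\mathrm{Bin}(N,p_1)$, where the Gaussian tail gives
$$p_1\le p_0\exp(-\alpha\delta K\omega^3)\le(1-1/K)\,p_0.$$
Since $Np_0\ge e^{cL}\gg K^2$, Chebyshev's inequality shows that the first count exceeds the second with probability tending to $1$.

Under any coupling, some block is then counted for $X$ and not for $Z$. Consequently
$$\Delta(T)\int|\dot\theta+A^T\theta|\,dt\ \ge\ (\alpha^2\mathcal C(\theta)-3\delta)\,\frac{\log T}K$$
with probability tending to $1$. Take $\theta$ nearly optimal, $\alpha$ close to $1$ and $\delta$ small. ∎
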